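\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[Realization of Tangent Cones by Doubling]{Realization of Area-minimizing Tangent Cones by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Zhang's theorem that minimizing hypercones and oriented Lawlor cones occur as tangent cones of homologically area-minimizing compact singular submanifolds. The proof applies to every area-minimizing cone with smooth link. The ambient manifold is a double, its metric is given by one formula, and no calibration is used.
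\end{abstract}

\keywords{Area-minimizing cone, tangent cone, realization problem, homologically area-minimizing submanifold}
\subjclass[2020]{Primary 49Q15, Secondary 53C42}

\maketitle

\section{Introduction}\label{s1}

Let $C\subset\R^N$ be a cone of dimension $k$, $1\le k<N$. We call $C$ \emph{regular} if its link $L$ is a nonempty closed oriented smooth submanifold of the unit sphere, not necessarily connected. Write $C_1$ for the part of $C$ in the closed unit ball $\mathbf B^N(1)$, and $\M$ for mass. The cone is \emph{area-minimizing} if $\partial C_1=L$ and $\M(C_1)\le\M(R)$ for every integral current $R$ with $\partial R=L$. It is \emph{mass-minimizing} if the inequality also holds for normal currents. An integral $k$-cycle $S$ in a Riemannian manifold is \emph{homologically area-minimizing} if $\M(S)\le \M(S+\partial Q)$ for every integral $(k+1)$-current $Q$. All competitors have compact support.

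Blowing up an area-minimizing current at an interior point produces an area-minimizing cone \cite[5.4.3]{F}. Zhang \cite{Z1} asked for a converse:

\begin{quote}
$(\star)$ \emph{Given an area-minimizing cone, is there a compact singular submanifold which minimizes area in its homology class and has that cone as a tangent cone?}
\end{quote}

The first examples in codimension one are due to N.~Smale \cite{NS}, who treated hypercones that are both strictly minimizing and strictly stable. Zhang obtained further examples by extending calibrations \cite{Z2}. In \cite{Z1} he settled $(\star)$ for minimizing hypercones and for the oriented cones proved minimizing in Lawlor's memoir \cite{Law}. The cones there are regular, as they will be here. His proof glues the singular calibrations coming from \cite{HS} and \cite{Law} to a form along the rest of the submanifold and corrects the metric by comass estimates. It then mollifies in the Lawlor case, and confines a minimizer by Allard's monotonicity formula. He later shortened the gluing and the Lawlor case, still by means of calibrations \cite{Z3}.

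Area-nonincreasing retractions, the tool of \cite{Law}, were brought into such constructions by Z.~Liu \cite{L1}, who glued Lawlor's retraction to a normal projection. The result closest to ours is Liu's recent theorem \cite[Theorem 3]{L2}. By a metric gluing argument it realizes regular mod $2$ minimizing cones, and cylinders over them, without assuming any calibration. It also prescribes the ambient manifold and gives uniqueness of the minimizer.

We prove the following.

\begin{thm}\label{main}
Let $C\subset\R^N$ be a regular area-minimizing cone. There are a closed connected oriented $N$-manifold $X$, a smooth metric $g$ on $X$, and a homologically area-minimizing compact oriented submanifold $\hat S\subset X$, smooth away from two points, with the following property. Near one of these points, $(X,g,\hat S)$ is isometric to $(\R^N,g_E,C)$ near the origin, where $g_E$ is the Euclidean metric. In particular, $C$ is the tangent cone of $\hat S$ there.
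\end{thm}

Both main theorems of \cite{Z1} are special cases.

\begin{cor}[{\cite[Theorems 1.3 and 1.5]{Z1}}]\label{cor}
The answer to $(\star)$ is yes for regular minimizing hypercones and for oriented Lawlor cones.
\end{cor}

\begin{rem}
Apart from the definition of an area-minimizing cone, the proof uses the tubular neighborhood theorem, Sard's theorem and the push-forward of currents. It needs no existence, regularity or monotonicity theorem for minimizers. Like \cite{Z1}, it does not treat singular links.
\end{rem}

The suspension model below is Smale's, and doubling is a standard device of topology. We claim no priority for working without calibrations or for comparing masses through a collapsing map; for these see \cite{Law,L1,L2}. The simplification comes from two choices. The explicit metric \eqref{metric} makes the collapsing map $1$-Lipschitz with nothing to estimate. Doubling makes that map globally defined, so that no competitor has to be confined.

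In \S\ref{s2} we close up $C$ to a cycle $S$. In \S\ref{s3} we observe that $S$ minimizes in the union $K$ of itself and two flat discs. In \S\ref{s4} we build a closed manifold containing $S$ with a $1$-Lipschitz map to $K$, which finishes the proof. The supplementary \S\ref{s5}, not needed for the results above, shows that the method also works in the ambient manifolds used in \cite{Z1}.

\section{Model of Construction}\label{s2}

Fix a smooth function $v$ on $[0,\infty)$ with $v=1$ on $[0,1]$, $v'<0$ on $(1,\infty)$ and $v(2)=0$. Put
\[
Z=\{(x,t)\in\R^N\times\R:\ t^2=v(|x|)\},\qquad S=Z\cap(C\times\R),\qquad p_\pm=(0,\pm1).
\]
The gradient of $t^2-v(|x|)$ does not vanish on $Z$, and it is tangent to $C\times\R$. So $Z$ is a smooth closed hypersurface, namely a sphere with flat top and bottom, and $S$ is smooth away from $p_\pm$. The set $S$ is connected, being a union of meridians from $p_+$ to $p_-$.

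Orient the upper half of $S$ as $C$ and the lower half as $-C$. Up to a global sign, this is its orientation as the boundary of $(C\times\R)\cap\{t^2\le v(|x|)\}$. Thus $S$ is an integral cycle, and the model has two properties.

\begin{enumerate}
\item[(i)] The points of $Z$ at distance at most one from $p_\pm$ form a flat unit $N$-disc $B_\pm$ centered at $p_\pm$. The two discs are disjoint, and $S\res B_\pm$ is a copy of $\pm C_1$.
\item[(ii)] $S^\circ=S\setminus\{p_+,p_-\}$ is a smooth embedded $k$-submanifold of $Z$.
\end{enumerate}
Indeed $B_\pm=\mathbf B^N(1)\times\{\pm1\}$. Set
\[
K=S\cup B_+\cup B_-.
\]

\section{Lower Bound of Mass}\label{s3}

This is the only place where the minimality of $C$ enters. Masses without a subscript are Euclidean.

\begin{lem}\label{mass}
If $Q$ is an integral $(k+1)$-current supported in $K$, then
\[
\M(S+\partial Q)\ge\M(S).
\]
\end{lem}

\begin{proof}
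Since $Q$ is rectifiable and $\mathcal H^{k+1}(S)=0$, the current $Q$ has no mass on $S$. So it is supported in the two disjoint closed discs, and $Q=Q_++Q_-$ with $Q_\pm$ integral and supported in $B_\pm$.

Outside the discs, $S+\partial Q$ equals $S$. On $B_\pm$ it equals $S\res B_\pm+\partial Q_\pm$, which has the same boundary as $S\res B_\pm$. By (i) and the minimality of $C$,
\[
\M(S\res B_\pm+\partial Q_\pm)\ge\M(S\res B_\pm).
\]
Adding the masses over these three disjoint sets gives the claim.
\end{proof}

\section{Realization of Regular Cones}\label{s4}

We first collapse a neighborhood of $S$ into $K$. No bound on the derivative of the collapsing map is required.

\begin{lem}\label{collapse}
There are an open neighborhood $U$ of $S$ in $Z$ and a smooth map $F:U\to Z$ such that $F(U)\subset K$, and $F(z)=z$ on $S$ and near $p_\pm$.
\end{lem}

\begin{proof}
By (ii) and the tubular neighborhood theorem, there is a smooth retraction $\pi:V\to S^\circ$ of an open set $V\subset Z$ containing $S^\circ$. Shrink $V$ so that $|\pi(z)-z|<\frac12$ on $V$. Let $\chi:Z\to[0,1]$ be smooth, equal to one on an open neighborhood $O$ of $\{p_+,p_-\}$, and zero at distance at least $\frac12$ from $\{p_+,p_-\}$. On $U=O\cup V$ define
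\[
F(z)=\begin{cases}
z,& z\in O,\\
\chi(z)\,z+(1-\chi(z))\,\pi(z),& z\in V.
\end{cases}
\]
The formulas agree on $O\cap V$, so $F$ is smooth. It fixes $S\cup O$, and $O\subset B_+\cup B_-$.

Let $z\in V$. If $\chi(z)=0$, then $F(z)=\pi(z)\in S$. Otherwise $z$ and $\pi(z)$ are within distance one of the same point $p_\pm$. By (i) both lie in the convex set $B_\pm$, and hence so does $F(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: the manifold.} Take a smooth function $\eta:Z\to[0,1]$ with compact support in $U$ and equal to one near $S$. By Sard's theorem it has a regular value $c\in(0,1)$. Consider the double of $\{\eta\ge c\}$,
\[
X=\{(z,s)\in Z\times\R:\ s^2=\eta(z)-c\}\subset U\times\R.
\]
It is a compact level set of $s^2-\eta$. The differential of this function does not vanish on $X$, because $s=0$ forces $\eta=c$ and hence $d\eta\ne0$. So $X$ is a closed oriented $N$-manifold.

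With $s_0=\sqrt{1-c}$, the manifold $X$ contains $\hat S=S\times\{s_0\}$, and near $\hat S$ it coincides with $Z\times\{s_0\}$. Discard the components of $X$ that do not meet the connected set $\hat S$.

\medskip
\textbf{Step 2: the metric.} Let $g$ be the metric induced on $X$ by the map
\[
(z,s)\longmapsto\bigl(F(z),\ z-F(z),\ s\bigr)\in\R^{N+1}\times\R^{N+1}\times\R.
\]
That is, for a tangent vector $(w,\sigma)$ of $X$,
\begin{equation}\label{metric}
|(w,\sigma)|_g^2=|dF(w)|^2+|w-dF(w)|^2+\sigma^2.
\end{equation}
The right side vanishes only if $w=0$ and $\sigma=0$, so $g$ is a smooth Riemannian metric. Define $f:X\to K$ by $f(z,s)=F(z)$. Three facts can be read off from \eqref{metric}.

\begin{enumerate}
\item[(a)] The differential of $f$ does not increase lengths. Hence $\M(f_\#T)\le\M_g(T)$ for every integral current $T$ in $X$.
\item[(b)] Vectors tangent to $\hat S$ satisfy $dF(w)=w$ and $\sigma=0$. Hence $\M_g(\hat S)=\M(S)$. Also $f_\#\hat S=S$.
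\item[(c)] Near $(p_+,s_0)$, all tangent vectors of $X$ satisfy $dF(w)=w$ and $\sigma=0$. By (i), $(X,g,\hat S)$ is isometric there to $(\R^N,g_E,C)$ near the origin.
\end{enumerate}

\medskip
\textbf{Step 3: the comparison.} Let $Q$ be any integral $(k+1)$-current in $X$. Then $f_\#Q$ is an integral current supported in $K$. By (a), (b) and Lemma \ref{mass},
\[
\M_g(\hat S+\partial Q)\ \ge\ \M(S+\partial f_\#Q)\ \ge\ \M(S)\ =\ \M_g(\hat S).
\]
So $\hat S$ is homologically area-minimizing. Together with (c), this proves Theorem \ref{main}, and with it Corollary \ref{cor}.
\end{proof}

\begin{rem}
The class of $\hat S$ is automatically nonzero, since $\hat S$ minimizes and has positive mass. If $C$ is mass-minimizing, then $\hat S$ also minimizes among homologous normal currents. The proof is the same, because a normal $(k+1)$-current supported in an $\mathcal H^{k+1}$-null set vanishes \cite[4.1.20]{F}, and this applies to the product of $Q$ with any smooth cutoff supported off $B_+\cup B_-$.
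\end{rem}

\section{Realization in a Given Manifold}\label{s5}

Question $(\star)$ leaves the ambient manifold free. If one wishes to prescribe it, doubling can be replaced by a confinement argument, whose idea is that of \cite[\S\S3--4]{Z1}. Only this section uses the following three standard results.

\begin{itemize}
\item Every integral homology class of a closed Riemannian manifold contains an area-minimizing cycle \cite{FF}.
\item Given a closed Riemannian manifold and $\rho>0$, there is $b>0$ with the following property. An integral $k$-cycle that is stationary in the $\rho$-ball about a point of its support has mass at least $b$ in that ball. This is a consequence of monotonicity \cite{A}.
\item If, within an open set, an integral $k$-cycle is supported in a relatively closed connected oriented $k$-submanifold, then it is an integer multiple of that submanifold there \cite[4.1.31]{F}.
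\end{itemize}

\begin{thm}\label{given}
Let $C\subset\R^N$ be a regular mass-minimizing cone and $Y$ a closed $N$-manifold. Let $S$ be a compact $k$-cycle in $Y$ that equals $\pm C$ in charts centered at two points $p_\pm$ and is elsewhere a connected oriented smooth submanifold. If $[S]\neq0$ in $H_k(Y;\mathbb Z)$, then $S$ is homologically area-minimizing for a smooth metric on $Y$ that is Euclidean in these charts near $p_\pm$.
\end{thm}

The two classes of cones in \cite{Z1} are mass-minimizing. When $L$ is connected, the connected sums of \cite[\S2]{Z1} satisfy the remaining hypotheses.

\begin{proof}
Embed $Y$ in a Euclidean space by the usual map $(\psi_ix_i,\psi_i)_i$, formed from finitely many charts $x_i$ and cutoffs $\psi_i$. Arrange that near $p_\pm$ the cutoff of the given chart is one and all the others vanish. After a dilation, (i) and (ii) hold with $Y$ in place of $Z$. The dilation only changes the final metric near $p_\pm$ by a constant factor, which can be scaled away.

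The proofs of Lemmas \ref{mass} and \ref{collapse} used nothing else about the model, so both lemmas hold here. Shrink $U$ until every segment from $z$ to $F(z)$ lies in a tubular neighborhood of $Y$. Then $F$ is homotopic in $Y$ to the inclusion of $U$.

Choose an open set $W$ with $S\subset W\Subset U$, and a metric $g$ on $Y$ given on $W$ by $|w|_g^2=|dF(w)|^2+|w-dF(w)|^2$. Choose a smooth $\varphi:Y\to[0,1]$ that vanishes near $S$ and equals one on the $\rho$-neighborhood of $Y\setminus W$ in the metric $g$, for some $\rho>0$. For $\lambda>0$ put $g_\lambda=(1+\lambda\varphi)g$. Then $\M_{g_\lambda}(S)=\M(S)$.

Let $T$ minimize $g_\lambda$-mass in $[S]$. If $\spt T$ contains a point outside $W$, then $T$ is $g$-stationary in the $\rho$-ball about that point. This gives
\[
\M(S)\ge\M_{g_\lambda}(T)\ge b\,(1+\lambda)^{k/2}
\]
with $b$ independent of $\lambda$. Fix $\lambda$ so large that this is impossible. Then $\spt T\subset W$, and $\M_{g_\lambda}(T)\ge\M(F_\#T)$.

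The cycle $F_\#T$ lies in $K$. The manifold $S\setminus(B_+\cup B_-)$ is diffeomorphic to $S^\circ$ and hence connected. So $F_\#T=mS$ outside the discs, for some integer $m$. Cycles in a disc bound, so $F_\#T=mS+\partial Q$ with $Q$ integral and supported in the discs. In $H_k(Y;\mathbb Z)$ we get
\[
0\neq[S]=[T]=[F_\#T]=m[S],
\]
whence $m\ne0$. Since $C$ is mass-minimizing, $mC_1$ is area-minimizing, and the proof of Lemma \ref{mass} applies to $mS$. Therefore
\[
\M_{g_\lambda}(T)\ge\M(mS+\partial Q)\ge|m|\,\M(S)\ge\M_{g_\lambda}(S).\qedhere
\]
\end{proof}

\end{document}
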